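\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\fX}{\mathfrak X}
\newcommand{\ot}{\otimes}
\newcommand{\uD}{\underline{\Delta}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\mathrm{ad}_r}
\newcommand{\Upoly}{U^{\mathrm{poly}}}
\newcommand{\vep}{\varepsilon}

\begin{document}
\title[Iwasawa decompositions via restricted roots]
{Iwasawa decompositions of symmetric pairs for Nichols algebras of diagonal type via restricted roots}
\author{Claude}
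\date{Autonomous unpublished manuscript}

\begin{abstract}
Kolb and Yakimov constructed coideal subalgebras $B_\bc$ in Drinfeld doubles of pre-Nichols algebras of diagonal type. They reduced the existence of an Iwasawa decomposition to a calculation with each defining relation. We determine all parameters $\bc$ for which the decomposition exists. We do this in characteristic zero, for every Nichols algebra of diagonal type of finite Gelfand--Kirillov dimension and for every graded pre-Nichols quotient of a distinguished pre-Nichols algebra. The answer consists of one explicit condition for each restricted root and does not involve defining relations.

In particular, a split pair with nonzero parameters for a finite dimensional Nichols algebra has an Iwasawa decomposition if and only if the dimension of the Nichols algebra is odd. An example of rank two shows that the criterion fails for infinite root systems.
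\end{abstract}
\maketitle

\section{Introduction}

\subsection{Nichols algebras of diagonal type and their root systems}
Let $k$ be an algebraically closed field of characteristic zero, and let $\chi$ be a symmetric bicharacter on $\Z^n$. By a pre-Nichols algebra of $\chi$ we mean a quotient $U^+$ of the free braided Hopf algebra on $E_1,\dots,E_n$ by a $\Z^n$-graded biideal which lies in degrees at least two. The smallest such quotient is the Nichols algebra. The degrees of its PBW generators form the set $\Phi^+$ of positive roots.

I.~Heckenberger classified the bicharacters for which $\Phi^+$ is finite \cite{He09}. By \cite{AG} these give precisely the Nichols algebras of diagonal type of finite Gelfand--Kirillov dimension. They include the positive parts of quantum groups, quantum supergroups and small quantum groups, together with many exceptional examples. Every finite dimensional one is covered by I.~Angiono's distinguished pre-Nichols algebra \cite{An16}, which generalizes the positive part of the De Concini--Kac--Procesi quantum group.

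We say that $U^+$ is of \emph{finite root type} if it is a Nichols algebra with $\Phi^+$ finite, or a pre-Nichols quotient of a distinguished pre-Nichols algebra. For finite dimensional Nichols algebras with connected diagram this covers all pre-Nichols algebras of finite Gelfand--Kirillov dimension, apart from a short list of braidings \cite{AS,ACS1,ACS2}. The Hilbert series of an algebra of finite root type is
\begin{equation}\label{eq:hilbert}
 \prod_{\beta\in\Phi^+}\ \sum_{0\le a<h(\beta)}t^{a\beta},
\end{equation}
and $h(\beta)\in\{2,3,\dots,\infty\}$ is called the \emph{height} of $\beta$. For the Nichols algebra, $h(\beta)$ is the order $N_\beta$ of $\chi(\beta,\beta)$, where we set $N_\beta=\infty$ if $\chi(\beta,\beta)=1$.

\subsection{Symmetric pairs}
Let $\tau$ be an involution of $I=\{1,\dots,n\}$ which preserves $\chi$ and the defining ideal of $U^+$. S.~Kolb and M.~Yakimov \cite{KY} extended G.~Letzter's quantum symmetric pairs \cite{Le99,Le02} to the Drinfeld double $U$ of $U^+$. For $\bc\in k^n$ they studied the coideal subalgebra $B_\bc\subset U$ generated by
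\[
 B_i=F_i+c_iE_{\tau(i)}K_i^{-1},\qquad K_iK_{\tau(i)}^{-1}\qquad\text{for } i\in I.
\]
Their identification of $B_\bc$ with a star product, and their construction of $K$-matrices, require the pair $(U,B_\bc)$ to admit an Iwasawa decomposition. By \cite[Theorem A]{KY} it does so if and only if a certain projection of $p(B_1,\dots,B_n)$ vanishes for each defining relation $p$ of $U^+$.

To use this criterion one needs a presentation of $U^+$ and a separate calculation for each relation. At roots of unity the relations have unbounded degree. The calculations were carried out in \cite[Section 3]{KY} for algebras defined by quantum Serre relations, for the small quantum group of $\mathfrak{sl}_3$, for $\mathfrak{sl}(m|k)$, and for the distinguished pre-Nichols algebra of type $\mathfrak{ufo}(8)$. Generic Kac--Moody quantum groups had been treated in \cite{Ko14}. Later work constructs quantum symmetric pairs at odd roots of unity \cite{BS} and for Lie superalgebras of basic type \cite{SW}. To our knowledge, the following problem has been addressed only for particular families of this kind.

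\medskip
\noindent{\bf Problem.} Describe the set of all $\bc\in k^n$ for which $(U,B_\bc)$ admits an Iwasawa decomposition in terms of the root system.

\subsection{Goal of this paper}\label{sec:goal}
We solve this problem for all $U^+$ of finite root type. Call two positive roots $\beta,\beta'$ equivalent if $\beta+\tau\beta$ and $\beta'+\tau\beta'$ are proportional. We refer to an equivalence class $R$ as a \emph{restricted root}. Choose $\beta\in R$ with minimal coordinate sum and set
\[
 \delta=\beta+\tau\beta,\qquad r=\chi(\beta,\tau\beta),\qquad \bc^\beta=\prod_i c_i^{\beta_i},
\]
where $0^0=1$. There are four possibilities for $R$, see Lemma \ref{lem:types}. In each case we define a condition $(\bc_R)$ on the parameters.
\begin{enumerate}
\item[(R1)] $R=\{\beta\}$. If $h(\beta)$ is finite and even, we require $\bc^\beta=0$.
\item[(R2)] $R=\{\beta,\tau\beta\}$ with $\tau\beta\ne\beta$. We require $\bc^\beta=r\,\bc^{\tau\beta}$.
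\item[(R3)] $R=\{\beta,\tau\beta,\delta\}$. If $h(\delta)$ is finite, we require
\[(\bc^\beta)^{h(\delta)}+(-r\,\bc^{\tau\beta})^{h(\delta)}=0.\]
\item[(R5)] $R=\{\beta,\tau\beta,\delta,\delta+\beta,\delta+\tau\beta\}$. If $h(\delta)=\infty$, we require $\bc^\beta=r^{3}\bc^{\tau\beta}$ or $\bc^\beta=r^{-3}\bc^{\tau\beta}$. Otherwise we require $\bc^\beta=\bc^{\tau\beta}=0$.
\end{enumerate}

\medskip
\noindent{\bf Theorem A.} (Theorem \ref{thm:main}) \textit{Let $U^+$ be of finite root type and let $\bc\in k^n$. The pair $(U,B_\bc)$ admits an Iwasawa decomposition if and only if $(\bc_R)$ holds for every restricted root $R$.}
\medskip

Parameters are allowed to vanish, and there is no restriction on the orders of the roots of unity involved. In the split case the answer is particularly short.

\medskip
\noindent{\bf Theorem B.} (Corollary \ref{cor:split}) \textit{Let $U^+$ be a finite dimensional Nichols algebra and let $\tau=\id$. The pair $(U,B_\bc)$ admits an Iwasawa decomposition if and only if the subalgebra generated by $\{E_i\mid c_i\ne0\}$ has odd dimension.}
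\medskip

For $\tau=\id$ the condition in (R1) makes sense for any Nichols algebra of diagonal type, so one may hope to remove the finiteness assumption. This is not possible.

\medskip
\noindent{\bf Theorem C.} (Proposition \ref{prop:infinite}) \textit{There is a Nichols algebra of rank two such that $\chi(\beta,\beta)$ has infinite order for all $\beta\neq0$, and such that for $\tau=\id$ no pair $(U,B_\bc)$ with $c_1c_2\ne0$ admits an Iwasawa decomposition.}
\medskip

We do not obtain a classification for infinite root systems.

\subsection{Reduction to rank one}
The Iwasawa decomposition exists if and only if an explicit linear functional $X$ on the free algebra descends to $U^+$. In Section \ref{sec:roots} we attach to each restricted root a subalgebra of $U^+$ with at most two generators, and we show that $X$ restricts to a functional of the same kind on it. This proves that the conditions $(\bc_R)$ are necessary.

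Sufficiency needs a global argument, given in Section \ref{sec:reflections}. If the decomposition fails, then $B_\bc$ contains additional grouplike elements. We follow them through the Weyl groupoid. Their degrees define a nonnegative, nonconstant, concave function on $\R$, which is impossible. The classification of Nichols algebras enters only in rank two.

Several ingredients are due to others. The functional $X$ is dual to the quasi $K$-matrix of \cite{BW,BK,AV}. Its product formula is a scalar form of \cite[Lemma 4.8]{KY}, and related functionals appear in \cite{CLPRW}. Factorization along restricted roots was proposed for quantum groups by Dobson and Kolb \cite{DK}. The idea of composing a Lusztig isomorphism with conjugation by a rank one quasi $K$-matrix is due to Wang and Zhang \cite{WZ}, see also \cite{SZ}. We need a version of it for pre-Nichols algebras which does not presuppose that $B_\bc$ has the right size.

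\section{The size of $B_\bc$ and a linear functional}
In this section we fix notation and reformulate the existence of an Iwasawa decomposition in two ways. The pre-Nichols algebra is arbitrary here.

\subsection{The setting}
We write $\N=\{0,1,\dots\}$, $q_{ij}=\chi(\alpha_i,\alpha_j)$ for the standard basis $\{\alpha_i\}$ of $\Z^n$, and $|\lambda|=\sum_i\lambda_i$. Let $\cT$ be the free algebra on primitive generators $E_i$ of degree $\alpha_i$. Its braided coproduct is written $\uD(u)=u'\ot u''$. The components $E_i\ot\partial_i^L(u)$ and $\partial^R_i(u)\ot E_i$ of $\uD(u)$ define skew derivations. For example,
\[
 \partial^L_i(uv)=\partial^L_i(u)v+\chi(\nu,\alpha_i)u\,\partial_i^L(v)\qquad\text{for }u\in\cT_\nu.
\]
There is a symmetric bilinear form on $\cT$ with $(1,1)=1$, $(E_i,E_j)=\delta_{ij}$ and $(uv,w)=(u,w')(v,w'')$. Its radical is the defining ideal of the Nichols algebra.

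Let $U^+=\cT/\cI$ be a pre-Nichols algebra with $\tau(\cI)=\cI$. The ideal $\cI$ is stable under the skew derivations. It is also stable under reversal of words, since on each $\cT_\nu$ reversal is a multiple of the antipode. Let $U^-$ be a second copy of $U^+$ with generators $F_i$ of weight $-\alpha_i$, and let $H=k[K_\lambda\mid\lambda\in\Z^n]$. The double $U\cong U^+\ot H\ot U^-$ is the Hopf algebra with grouplike elements $K_\lambda$ and
\begin{gather*}
 K_iE_j=q_{ij}E_jK_i,\qquad K_iF_j=q_{ij}^{-1}F_jK_i,\qquad [E_i,F_j]=\delta_{ij}(K_i-K_i^{-1}),\\
 \Delta(E_i)=E_i\ot1+K_i\ot E_i,\qquad \Delta(F_i)=F_i\ot K_i^{-1}+1\ot F_i.
\end{gather*}
Let $H_\theta\subset B_\bc$ be the group algebra of $\Z^n_\theta=\{\lambda\mid\tau\lambda=-\lambda\}$. The algebra $B_\bc$ is a right coideal because
\begin{equation}\label{eq:DB}
 \Delta(B_i)=B_i\ot K_i^{-1}+1\ot F_i+c_iK_{\tau(i)}K_i^{-1}\ot E_{\tau(i)}K_i^{-1}.
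\end{equation}
The pair $(U,B_\bc)$ \emph{admits an Iwasawa decomposition} if multiplication
\[U^+\ot k[K_i^{\pm1}\mid i\in I_\tau]\ot B_\bc\to U\]
is bijective, where $I_\tau$ is a set of representatives of the $\tau$-orbits in $I$.

The algebra $B_\bc$ lies in the subalgebra
\[
 \Upoly=\bigoplus_{\nu\in\N^n,\ \lambda\in\N^n+\Z^n_\theta}U^+_\nu K_{-\nu-\lambda}U^-.
\]
Hence the set
\[
 \Omega=\{\lambda\in\Z^n\setminus\Z^n_\theta\mid K_{-\lambda}\in B_\bc\}
\]
is contained in $\N^n+\Z^n_\theta$. Let $\psi:\Upoly\to H_\theta U^-$ be the $H_\theta$-linear projection along the left ideal generated by all $E_iK_i^{-1}$ and $K_i^{-1}$. Set $\gamma_i=-q_{i\tau(i)}c_i$. By \cite[Section 5.2]{KY} we have
\begin{equation}\label{eq:psi}
 \psi(ab)=\psi(a\psi(b)),\qquad \psi(B_if)=F_if-\gamma_iK_{\tau(i)}K_i^{-1}\partial^L_{\tau(i)}(f)
\end{equation}
for $a,b\in\Upoly$ and $f\in U^-$. If the Iwasawa decomposition exists, then $\psi|_{B_\bc}$ is bijective \cite[Lemma 5.3]{KY}. If it does not exist, then $\Omega\ne\emptyset$ \cite[Theorem 2.13, Remark 2.15]{KY}.

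\subsection{The functional $X$}
Define a linear map $X=X_\bc:\cT\to k$ by
\begin{equation}\label{eq:X}
 X(1)=1,\qquad X(E_iu)=\gamma_iX(\partial^L_{\tau(i)}u).
\end{equation}
It vanishes in all degrees which are not of the form $\nu+\tau\nu$. For $\nu=\alpha_{i_1}+\dots+\alpha_{i_m}$ set $g(\nu)=\prod_{a<b}q_{i_a\tau(i_b)}$. This scalar is well defined and satisfies $g(\tau\nu)=g(\nu)$. For $u\in\cT_\nu$ and $v\in\cT$ we write
\[
 \langle u,v\rangle=\gamma^\nu g(\nu)\,(\tau u,v),\qquad\text{where }\gamma^\nu=\textstyle\prod_i\gamma_i^{\nu_i}.
\]

\begin{lem}\label{lem:product}
For all $u,v\in\cT$ and $i\in I$ one has
\begin{align}
 X(uv)&=X(u')\,\langle u'',v'\rangle\,X(v''),\label{eq:product}\\
 X(uE_i)&=\gamma_{\tau(i)}X(\partial^R_{\tau(i)}u).\label{eq:Xright}
\end{align}
\end{lem}
\begin{proof}
Denote the right hand side of \eqref{eq:product} by $Y(u,v)$ and set $\partial=\partial^L_{\tau(i)}$. Clearly $Y(1,v)=X(v)$. For $u\in\cT_\nu$ we have
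\begin{gather*}
 \uD(E_iu)=E_iu'\ot u''+\chi(\alpha_i,\deg u')\,u'\ot E_iu'',\qquad
 \uD\circ\partial=(\partial\ot\id)\circ\uD,\\
 \langle E_iu,v\rangle=\gamma_i\chi(\alpha_{\tau(i)},\nu)\langle u,\partial v\rangle.
\end{gather*}
If $X(u')\ne0$ then $\deg u'$ is fixed by $\tau$, so $\chi(\alpha_i,\deg u')=\chi(\alpha_{\tau(i)},\deg u')$. Therefore
\[
 Y(E_iu,v)=\gamma_iY(\partial u,v)+\gamma_i\chi(\alpha_{\tau(i)},\nu)Y(u,\partial v).
\]
By induction on $|\nu|$ this equals $\gamma_iX(\partial(uv))=X(E_iuv)$. Formula \eqref{eq:Xright} is the case $v=E_i$.
\end{proof}

\begin{lem}\label{lem:criterion}
The following statements are equivalent:
\begin{enumerate}
\item The pair $(U,B_\bc)$ admits an Iwasawa decomposition.
\item $X(\cI)=0$.
\item $\Omega=\emptyset$.
\end{enumerate}
Moreover, \textup{(2)} holds if $X$ vanishes on a set of homogeneous generators of $\cI$.
\end{lem}
\begin{proof}
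Assume (1). By \eqref{eq:psi} the restriction of $\vep\circ(\psi|_{B_\bc})^{-1}$ to $U^-$ satisfies the recursion \eqref{eq:X}. This gives (2).

Assume (2). Regard $X$ as a functional on $U^-$ and extend it by $X(hf)=\vep(h)X(f)$ for $h\in H_\theta$. Then \eqref{eq:psi} gives $X\psi(B_ia)=0$ for all $a\in\Upoly$, so $X\psi=\vep$ on $B_\bc$. Any $\lambda\in\Omega$ would satisfy $\psi(K_{-\lambda})=0$ and $\vep(K_{-\lambda})=1$. Hence (3) holds. The implication from (3) to (1) was recalled above.

The last statement follows by induction on the degree from \eqref{eq:X} and \eqref{eq:Xright}, because the skew derivations preserve $\cI$.
\end{proof}

\subsection{Grouplike elements in $B_\bc$}
The next lemma produces elements of $\Omega$ of controlled degree. Its proof uses Letzter's projection technique \cite[Section 7]{Le02}. Let $U^+_+$ be the augmentation ideal of $U^+$.

\begin{lem}\label{lem:grouplike}
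Let $\lambda\notin\Z^n_\theta$ and assume that there is $b\in B_\bc$ with $b-K_{-\lambda}\in U^+_+HU^-$. Then there is $\nu\in\Omega$ with $\lambda-\nu\in\N^n$.
\end{lem}
\begin{proof}
As $b\in\Upoly$ we have $d:=|\lambda|\ge1$. Let $G^-$ be the subalgebra generated by the $F_iK_i$. Let $P$ be the projection of $U=\bigoplus_\mu U^+K_\mu G^-$ onto the summand $\mu=-\lambda$, and let $\pi_{\alpha,\beta}$ be the projection onto $U^+_\alpha HU^-_{-\beta}$. Let $\cF_m$ be the $H_\theta$-span of all products of at most $m$ generators $B_i$.

We have $P=(\id\ot\vep P)\Delta$, and $\vep P$ vanishes on $K_{-\mu}\Upoly$ if $|\mu|>d$. Hence \eqref{eq:DB} gives $P(B_\bc)\subset\cF_d$. The element $P(b)$ again satisfies the assumption, so we may assume that $b=P(b)\in\cF_d$.

Modulo $\cF_{d-1}$ write $b=\sum_sK_{\mu_s}p_s(B_1,\dots,B_n)$ with distinct $\mu_s\in\Z^n_\theta$ and with $p_s\in\cT$ of total degree $d$. Since $\pi_{0,\beta}(b)=0$ for $|\beta|=d$, all $p_s$ lie in $\cI$. Filter $U$ by the total degree in the $E_i$ and $F_i$. In the associated graded algebra $E_{\tau(i)}K_i^{-1}F_j=q_{ij}F_jE_{\tau(i)}K_i^{-1}$. Thus the degree $d$ part of $p_s(B_1,\dots,B_n)$ is
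\[
 p_s'(F_1,\dots,F_n)\;p_s''(c_1E_{\tau(1)}K_1^{-1},\dots,c_nE_{\tau(n)}K_n^{-1}).
\]
It vanishes because $\cI$ is a graded $\tau$-stable biideal, see \cite[Lemma 2.3]{KY}.

Now choose $\alpha,\beta$ with $\pi_{\alpha,\beta}(b)\ne0$ and $|\alpha+\beta|$ maximal. We have just seen that $|\alpha+\beta|<d$. By maximality,
\[
 (\id\ot\pi_{\alpha,\beta})\Delta(b)=K_{\alpha+\beta-\lambda}\ot\pi_{\alpha,\beta}(b).
\]
Hence $\nu=\lambda-\alpha-\beta$ satisfies $K_{-\nu}\in B_\bc$ and $|\nu|>0$.
\end{proof}

\section{Restricted roots}\label{sec:roots}
From now until the end of Section \ref{sec:reflections} the root system $\Phi=\Phi^+\cup-\Phi^+$ is finite. In this section we derive the conditions $(\bc_R)$ in rank one and show that they are necessary in general.

\subsection{Chambers and Lusztig isomorphisms}\label{sec:facts}
A root $\beta$ is a \emph{Cartan root} if $\chi(\beta,\mu)^2$ is a power of $\chi(\beta,\beta)$ for all $\mu\in\Z^n$. In the distinguished pre-Nichols algebra $h(\beta)=\infty$ for Cartan roots, and $h(\beta)=N_\beta$ otherwise. We call $U^+$ \emph{basic} if it is the Nichols algebra or the distinguished pre-Nichols algebra. Basic algebras satisfy the quantum Serre relations, and every symmetry of the matrix $(q_{ij})$ preserves their defining ideals. We set $h(-\beta)=h(\beta)$.

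We describe the Weyl groupoid by the chambers of the arrangement $\{\beta^\perp\mid\beta\in\Phi\}$ in $V=\mathrm{Hom}(\Z^n,\R)$, see \cite{Cu11}. Each chamber $C$ determines a basis $\Pi_C\subset\Phi$ of $\Z^n$ of simple roots. Replacing $\{\alpha_i\}$ by $\Pi_C$ gives a basic algebra $U_C^+$ of the same kind, with the same roots and heights. Its double $U_C$ is generated by $H$ and $E_\beta,F_\beta$ for $\beta\in\Pi_C$. We use the following known facts about basic algebras.

\begin{enumerate}
\item[(F1)] Let $C,C'$ be adjacent along $\alpha^\perp$, where $\alpha\in\Pi_C$. There are weight preserving algebra isomorphisms $T^\pm:U_{C'}\to U_C$ which are the identity on $H$ and satisfy
\[
 T^\pm(E_{-\alpha})\in k^\times F_\alpha K_\alpha^{\pm1},\qquad T^\pm(F_{-\alpha})\in k^\times E_\alpha K_\alpha^{\mp1}.
\]
\item[(F2)] Compose the maps $T^+$, or the maps $T^-$, along a minimal gallery from $C$ to $C'$. If $\beta\in\Pi_{C'}$ is positive on $C$, then the composite maps $E_\beta$ into $U_C^+$ and $F_\beta$ into $U_C^-$.
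\item[(F3)] A minimal gallery from $C$ to $-C$ orders the roots positive on $C$ as $\beta_1,\dots,\beta_\ell$. By (F2) the maps $T^+$ define root vectors $e_{\beta_s}\in U^+_C$, which have nonzero image in the Nichols algebra. The monomials
\[
 e_{\beta_\ell}^{a_\ell}\cdots e_{\beta_1}^{a_1},\qquad 0\le a_s<h(\beta_s),
\]
form a basis of $U_C^+$, and $e_\beta^{h(\beta)}=0$ if $h(\beta)$ is finite. The monomials in $e_{\beta_1},\dots,e_{\beta_s}$ span a subalgebra $S$ with $\uD(S)\subset S\ot U_C^+$.
\item[(F4)] If $h(\delta)=\infty$, then $\delta$ is a Cartan root. There is then a reflection $s_\delta(\mu)=\mu-m(\mu)\delta$ of $\Z^n$ which preserves $\Phi$ and $h$ and satisfies $\chi(\mu,\delta)^2=\chi(\delta,\delta)^{m(\mu)}$.
\end{enumerate}

For Nichols algebras see \cite[Theorem 6.11]{He10}, \cite[Theorems 4.5, 4.8, 4.9]{HY}, \cite{HS} and \cite[Section 4]{AY}. For distinguished pre-Nichols algebras see \cite[Proposition 3.4, Remark 3.5, Theorem 3.6]{An16} and \cite[Corollary 4.2]{AAR}. These sources use two copies of $H$, and the isomorphisms descend to our quotient. One may take for $T^-$ the conjugate of $T^+$ by the antiautomorphisms which fix $E_\beta,F_\beta$ and invert $K_\lambda$. Fact (F4) expresses that reflection at a Cartan vertex does not change the generalized Dynkin diagram.

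Call $\nu$ a \emph{left degree} of $u\in U^+$ if $\uD(u)$ has a nonzero component in $U^+_\nu\ot U^+$. For $\xi\in V$ let $\uD_\xi(u)$ be the sum of these components over all $\nu$ with $\xi(\nu)=0$. The elements all of whose left degrees satisfy $\xi(\nu)\le0$ form a subalgebra, and $\uD_\xi$ is multiplicative on it.

\subsection{Quotients of distinguished pre-Nichols algebras}
Such quotients are classified in \cite{AC}. We need the following statement for an arbitrary gallery.

\begin{lem}\label{lem:quotient}
Let $U^+=\widetilde U^+/\cJ$ be a pre-Nichols quotient of the distinguished pre-Nichols algebra $\widetilde U^+$. For any gallery as in \textup{(F3)}, the ideal $\cJ$ is generated by the powers $e_\beta^{N_\beta}$ which it contains.
\end{lem}
\begin{proof}
Let $\cJ_0$ be the ideal generated by these powers and set $Q=\widetilde U^+/\cJ_0$. Each $e_\beta^{N_\beta}$ commutes with homogeneous elements up to nonzero scalars \cite[Proposition 4.1]{An16}. Hence the PBW monomials with correspondingly truncated exponents form a basis of $Q$.

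Suppose that $\cJ\neq\cJ_0$. Let $p\in\cJ$ be a nonzero homogeneous combination of truncated monomials, of minimal total degree. Then $\uD(p)=p\ot1+1\ot p$ in $Q\ot Q$. Let $\beta$ be the last root occurring in $p$. Write $p=\sum_{i=0}^ae_\beta^ip_i$, where $p_a\ne0$ and the $p_i$ involve only earlier roots. Choose $\xi\in V$ which vanishes on $\beta$ and is negative on all earlier roots. By (F3),
\[
 \uD_\xi(p)=\sum_{j\le i}\binom{i}{j}_{\chi(\beta,\beta)}e_\beta^j\ot e_\beta^{i-j}p_i.
\]
The term $j=a$ shows that $p_a$ is a scalar. Then $\xi(\deg p)=0$, so $p$ is a multiple of $e_\beta^a$. The binomial coefficients with $0<j<i=a$ must now vanish. In characteristic zero this forces $a=1$ or $a=N_\beta$. The first is impossible as $\cJ$ maps to zero in the Nichols algebra. The second contradicts the definition of $\cJ_0$.
\end{proof}

Consequently (F3) holds for the fundamental chamber of every $U^+$ of finite root type, with $h(\beta)\in\{N_\beta,\infty\}$. The Hilbert series \eqref{eq:hilbert} determines $h$. Hence $h$ is independent of the gallery and is $\tau$-invariant.

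\subsection{The restricted arrangement}\label{sec:arrangement}
No root vanishes on the fixed space $V^\tau$. Two positive roots define the same hyperplane of $V^\tau$ if and only if they belong to the same restricted root. The chambers of this restricted arrangement are the sets $C\cap V^\tau$ for $\tau$-stable chambers $C$. For such $C$ the involution $\tau$ permutes $\Pi_C$. The walls of $C\cap V^\tau$ correspond to the $\tau$-orbits $J\subset\Pi_C$, and the roots vanishing on the wall are those in $\Z J$. We call the $\tau$-stable chamber on the other side of the wall the \emph{$J$-neighbour} of $C$.

Thus every restricted root is of the form $R=\Phi\cap\N J$ for an orbit $J=\{\beta,\tau\beta\}$ of simple roots of some $\tau$-stable chamber. Set
\[
 q=\chi(\beta,\beta),\qquad r=\chi(\beta,\tau\beta),\qquad\delta=\beta+\tau\beta.
\]

\begin{lem}\label{lem:types}
Every restricted root has one of the types \textup{(R1), (R2), (R3), (R5)} of Section \ref{sec:goal}. In type \textup{(R2)} one has $r^2=1$. In type \textup{(R3)} one has $r^2\ne1$, and $q=r^{-2}$ or $q=-1$. In type \textup{(R5)} the scalar $r$ is a primitive $24$th root of unity and $q=-r^4$.
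\end{lem}
\begin{proof}
If $\tau\beta\ne\beta$, then $R$ is the set of positive roots of a rank two diagram with equal vertex labels $q$ and edge label $r^2$. The disconnected diagrams give (R2). The connected diagrams with equal vertex labels in \cite[Table 1]{He09} are those of Cartan type $A_2$, of super type $A_2$ with two odd vertices, and the first diagram of type $\mathfrak{ufo}(8)$.
\end{proof}

In type (R3) we have $\chi(\delta,\delta)=r^{\pm2}$, so $r^{2h(\delta)}=1$ if $h(\delta)$ is finite. It follows that each condition $(\bc_R)$ is symmetric in $\bc^\beta$ and $\bc^{\tau\beta}$. It is also invariant under a common rescaling of these two numbers. In particular, if all $c_i$ are nonzero, then it is unchanged when $\beta$ is replaced by $-\beta$.

Choose a generic $\xi_0\in V^\tau$ and consider the line
\begin{equation}\label{eq:line}
 \xi_t(\lambda)=\xi_0(\lambda)-t|\lambda|,\qquad t\in\R.
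\end{equation}
It starts in the fundamental chamber $C_0$ and passes through $\tau$-stable chambers $C_1,\dots,C_w=-C_0$. It crosses the walls of all restricted roots $R_1,\dots,R_w$ at distinct times $t_1<\dots<t_w$. Joining consecutive chambers by minimal galleries gives a minimal gallery from $C_0$ to $-C_0$. We use this gallery to define the root vectors of $U^+$.

\subsection{Calculations in rank one}
Fix a restricted root $R=\Phi\cap\N J$. Let $\cT_J$ be the free braided Hopf algebra on a generator $x_1$ of degree $\beta$ and, if $\tau\beta\neq\beta$, a generator $x_2$ of degree $\tau\beta$. In this subsection $X$ denotes the functional \eqref{eq:X} on $\cT_J$ with constants $\gamma_1,\gamma_2$.

Assume first that $\tau\beta\ne\beta$. Set $y=x_1x_2-rx_2x_1$ and $\varrho=\chi(\delta,\delta)=q^2r^2$.

\begin{lem}\label{lem:power}
Let $\varrho$ have finite order $N>1$. Choose $a,b\in k$ with
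\[
 a+b=\gamma_1-r\gamma_2,\qquad ab=\frac{qr(1-r^2)}{1-\varrho}\,\gamma_1\gamma_2.
\]
Then $X(y^N)=a^N+b^N$.
\end{lem}
\begin{proof}
We have $\partial_2^L(y)=0$ and $\partial_1^L(y)=(1-r^2)x_2$. Hence $\partial_2^L(y^m)=0$ and
\[
 \partial^L_2\partial^L_1(y^m)=(1-r^2)\frac{1-\varrho^m}{1-\varrho}\,y^{m-1}.
\]
By \eqref{eq:X} we have
\[
 X(x_1x_2y^m)=\gamma_1X(y^m),\qquad X(x_2x_1y^m)=\gamma_2X(y^m)+q\gamma_1\gamma_2X(\partial_2^L\partial_1^Ly^m).
\]
Therefore
\[
 X(y^{m+1})=(a+b)X(y^m)-(1-\varrho^m)\,ab\,X(y^{m-1}).
\]
This is the recursion of the Rogers--Szeg\H{o} polynomials. Its solution is $X(y^m)=\sum_j\binom mj_\varrho a^jb^{m-j}$. For $m=N$ only the two outer terms survive.
\end{proof}

Suppose now that $s=qr^2$ satisfies $s^2=-1$, and that $q\ne-1$ and $r^2\ne1$. Write $[ijlm]=x_ix_jx_lx_m$. The common kernel of $\partial_1^L$ and $\partial_2^L$ in degree $2\delta$ is spanned by
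\begin{equation}\label{eq:p}
\begin{aligned}
 p={}&(q-s)\big([1122]+[2211]\big)+sr(1+q)^2\big([1212]+[2121]\big)\\
 &+(1+q)(1-s)\big([1221]+[2112]\big),
\end{aligned}
\end{equation}
as one checks on the six words of this degree. From \eqref{eq:X} we get
\[
 X[1122]=r(1+q)\gamma_1^2,\qquad X[1212]=\gamma_1^2+qr\gamma_1\gamma_2,\qquad X[1221]=(1+q)\gamma_1\gamma_2,
\]
and the same formulas with $1$ and $2$ exchanged. Hence
\begin{equation}\label{eq:Xp}
\begin{gathered}
 X(p)=qr(1+q)(1+s)\big(\gamma_1^2-\kappa\gamma_1\gamma_2+\gamma_2^2\big),\\
 \text{where }\kappa=r+r^{-1}+qr+(qr)^{-1}.
\end{gathered}
\end{equation}

We return to an arbitrary $R$. By a \emph{rank one algebra} for $R$ we mean a pre-Nichols quotient of $\cT_J$ which satisfies the quantum Serre relations and has root vectors $e_\alpha$, $\alpha\in R$, with the properties listed in (F3) for the heights $h(\alpha)$. If $U^+$ is basic, then the subalgebra of $U^+_C$ generated by $E_\beta$ and $E_{\tau\beta}$ is an example.

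\begin{prop}\label{prop:rank-one}
Let $A=\cT_J/\cI_J$ be a rank one algebra for $R$. Assume that the constants $\gamma_i$ equal $\bc^\beta$, $\bc^{\tau\beta}$ up to a common nonzero factor. Then $X(\cI_J)=0$ if and only if $(\bc_R)$ holds.
\end{prop}
\begin{proof}
As in Lemma \ref{lem:criterion} it suffices to evaluate $X$ on generators of $\cI_J$. Generators whose degree is not fixed by $\tau$ can be ignored.

(R1) The ideal is zero or is generated by $x_1^{h(\beta)}$. The functional $X$ vanishes on odd powers of $x_1$, and
\[X(x_1^{2m})=\gamma_1^m\prod_{j=1}^m(1+q+\dots+q^{2j-2}).\]
If $q$ has order $2m$, then no factor of the product vanishes.

(R2) By its Hilbert series, $A$ is defined by $y=0$ and possibly powers of $x_1,x_2$. We have $X(y)=\gamma_1-r\gamma_2$.

In the remaining cases we name the roots so that $\beta$ comes first in (F3). Then $\tau\beta$ comes last and is not a left degree of $e_\delta$. Thus $\partial^L_2(e_\delta)=0$, and $e_\delta$ is a nonzero multiple of $y$.

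(R3) The algebra $A$ is defined by the Serre relations and by the powers of $x_1,x_2,y$ prescribed by $h$. Indeed, modulo these relations the PBW monomials span. Only $y^{h(\delta)}$ has $\tau$-invariant degree. For both $q=r^{-2}$ and $q=-1$ we may take $a=\gamma_1$ and $b=-r\gamma_2$ in Lemma \ref{lem:power}. This gives $(\bc_R)$.

(R5) The roots different from $\delta$ are not Cartan, so they have the same heights as in the Nichols algebra. Moreover $h(\delta)\in\{12,\infty\}$. Hence $A$ agrees with the Nichols algebra in the degrees $3\beta$, $3\tau\beta$ and $2\delta$. As $(qr^2)^2=-1$, the relations $x_1^3=x_2^3=p=0$ hold in $A$. They define the distinguished pre-Nichols algebra, and together with $y^{12}=0$ they define the Nichols algebra, see \cite[(10.55)]{AA} and \cite[Section 3.4]{KY}. By its Hilbert series, $A$ is one of these two algebras.

Since $r^4+r^{-4}=1$, we have $\kappa=r^3+r^{-3}$. So $X(p)=0$ if and only if $\gamma_1=r^{\pm3}\gamma_2$. It remains to show that $X(y^{12})\ne0$ if $\gamma_1=z\gamma_2\ne0$ with $z=r^{\pm3}$. Set $v=r^2+r^{-2}$, so that $v^2=3$. In Lemma \ref{lem:power} we have $\varrho=r^{10}$ and $ab=-r\gamma_1\gamma_2/(2+v)$. Hence
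\[
 \frac ab+\frac ba=(2+v)\Big(2-\frac zr-\frac rz\Big)-2=
 \begin{cases}-1&\text{if }z=r^3,\\ v&\text{if }z=r^{-3}.\end{cases}
\]
In both cases $(a/b)^{12}=1$, and therefore $X(y^{12})=2a^{12}\ne0$.
\end{proof}

\subsection{Restriction of $X$ to a restricted root}
Let $U^+$ be of finite root type, with the root vectors chosen in Section \ref{sec:arrangement}. For a restricted root $R$ let $\pi_R:\cT_J\to U^+$ be the algebra homomorphism with $\pi_R(x_1)=e_\beta$ and $\pi_R(x_2)=e_{\tau\beta}$.

\begin{prop}\label{prop:restriction}
\begin{enumerate}
\item[(i)] The image of $\pi_R$ is a rank one algebra for $R$ with root vectors $e_\alpha$, $\alpha\in R$.
\item[(ii)] Assume that $X_\bc$ descends to $U^+$. Then $X_\bc\circ\pi_R$ is the functional \eqref{eq:X} on $\cT_J$, with constants equal to $\bc^\beta$, $\bc^{\tau\beta}$ up to a common nonzero factor.
\end{enumerate}
\end{prop}
\begin{proof}
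Let $R=R_j$ and $\xi=\xi_{t_j}$. Then $\xi$ is $\tau$-invariant, negative on $R_1,\dots,R_{j-1}$, zero on $R$, and positive on the later restricted roots.

(i) Suppose that $U^+$ is basic. Then $A=\pi_R(\cT_J)$ is the image under the Lusztig isomorphism $U_{C_{j-1}}\to U$ of the subalgebra generated by $E_\beta,E_{\tau\beta}$. So $A$ satisfies the Serre relations and is spanned by the PBW monomials in $e_\alpha$, $\alpha\in R$. Both statements pass to quotients.

By (F3) every left degree $\nu$ of an element of $A$ satisfies $\xi(\nu)\le0$, with equality only for $\nu\in\N J$. Since $|\beta|=|\tau\beta|$, the elements $e_\beta$ and $e_{\tau\beta}$ are primitive for $\uD_\xi$. Hence
\begin{equation}\label{eq:Dxi}
 \uD_\xi\circ\pi_R=(\pi_R\ot\pi_R)\circ\uD.
\end{equation}
Thus $A$ is a pre-Nichols algebra with coproduct $\uD_\xi$, and it inherits the properties in (F3) from $U^+$.

(ii) Apply \eqref{eq:product} to $u=e_\beta$ and $v=\pi_R(f)$ with $f\in\cT_J$. We have $\xi(\deg u'')\ge0\ge\xi(\deg v')$. A nonzero term requires $\deg v'=\tau(\deg u'')$, so both numbers vanish. Hence $\uD$ may be replaced by $\uD_\xi$. Moreover $X(e_\beta)=0$, because a member of a basis permuted by $\tau$ is not of the form $\nu+\tau\nu$. With \eqref{eq:Dxi} we obtain
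\[
 X\pi_R(x_1f)=\langle e_\beta,e_{\tau\beta}\rangle\,X\pi_R(\partial^L_{\tau(1)}f),
\]
and similarly with $\beta$ and $\tau\beta$ exchanged. Now
\[
 \langle e_\beta,e_{\tau\beta}\rangle=\bc^\beta\cdot g(\beta)\,(\tau e_\beta,e_{\tau\beta})\prod_i(-q_{i\tau(i)})^{\beta_i},
\]
and the factor following $\bc^\beta$ is unchanged when $\beta$ is replaced by $\tau\beta$.

It remains to show that $(\tau e_\beta,e_{\tau\beta})\neq0$. All left degrees of $\tau e_\beta$ satisfy $\xi\le0$. So $\tau e_\beta$ is orthogonal to $e_\alpha U^+$ whenever $\xi(\alpha)>0$. Every PBW monomial of degree $\tau\beta$ other than $e_{\tau\beta}$ begins with such an $e_\alpha$. As $\tau e_\beta$ is nonzero in the Nichols algebra, it cannot be orthogonal to $e_{\tau\beta}$ as well.
\end{proof}

Lemma \ref{lem:criterion} and Propositions \ref{prop:rank-one} and \ref{prop:restriction} give the following result.

\begin{cor}\label{cor:necessary}
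If $U^+$ is of finite root type and $(U,B_\bc)$ admits an Iwasawa decomposition, then all conditions $(\bc_R)$ hold.
\end{cor}

\section{Reflections of coideal subalgebras}\label{sec:reflections}
In this section we prove the converse of Corollary \ref{cor:necessary}. In Sections \ref{sec:quasiK}--\ref{sec:wall} we assume that $U^+$ is basic and that all $c_i$ are nonzero.

For a $\tau$-stable chamber $C$ let $B_C\subset U_C$ be the coideal subalgebra with parameters $(\bc^\beta)_{\beta\in\Pi_C}$, and let $\Omega_C$ be the corresponding set $\Omega$. We compare $\Omega_C$ with $\Omega_{C'}$, where $C'$ is the $J$-neighbour of $C$. To do so we rename the simple roots so that $\Pi_C=\{\alpha_i\mid i\in I\}$, and we regard $J$ as a subset of $I$. Then
\[
 \Pi_{C'}=\{-\alpha_i\mid i\in J\}\cup\{\beta_j\mid j\notin J\}
\]
with $\beta_j\in\alpha_j+\N J$ and $\tau\beta_j=\beta_{\tau(j)}$. Every root in $\alpha_j+\N J$ is positive on $C'$ and hence lies in $\beta_j-\N J$. We assume that $(\bc_R)$ holds for $R=\Phi\cap\N J$. Let $B_J$ be the algebra generated by $H_\theta$ and the $B_i$ with $i\in J$.

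\subsection{The rank one quasi $K$-matrix}\label{sec:quasiK}
Let $\sigma$ be the inverse of the algebra automorphism $\overline\sigma$ of $U$ from \cite[Section 6.4]{KY}. Explicitly,
\[
 \sigma(F_i)=c_iE_{\tau(i)}K_i^{-1},\qquad\sigma(E_i)=c_i^{-1}K_iF_{\tau(i)},\qquad\sigma(K_\lambda)=K_{-\tau\lambda}.
\]
It fixes $H_\theta$ pointwise. We have $B_i=F_i+\sigma(F_i)$ and $\sigma^{-1}(B_i)=F_i+c_{\tau(i)}K_iE_{\tau(i)}$. Moreover,
\begin{equation}\label{eq:sigma2}
 \sigma^2(u)=\bc^{\mu-\tau\mu}K_{\tau\mu}uK_{\tau\mu}\qquad\text{for $u\in U$ of weight $-\mu$,}
\end{equation}
since both sides are multiplicative and agree on the generators.

If $U^+$ is not a Nichols algebra, then the quasi $K$-matrix involves divided powers. We therefore use the graded dual $L=\bigoplus_\nu(U^+_\nu)^*$. As $\chi$ is symmetric, $L$ is a braided Hopf algebra for the same bicharacter, and $u\mapsto(u,\cdot)$ is a Hopf algebra map $\iota:U^+\to L$. For $x\in L$ and $u\in U^+$ we have
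\[
 (\partial^L_ix)(u)=x(E_iu),\qquad (E_ix)(u)=x(\partial_i^Lu),
\]
and likewise on the right.

Evaluation extends the skew-Hopf pairing of $U^+\rtimes H$ with $H\ltimes U^-$ to $L\rtimes H$. Let $D\cong L\ot H\ot U^-$ be the resulting Drinfeld double, with the two copies of $H$ identified. The map $\iota$ extends to an algebra homomorphism $\iota:U\to D$ which is the identity on $HU^-$. In $D$ the usual commutation relation
\begin{equation}\label{eq:comm}
 [x,F_i]=\partial_i^R(x)K_i-K_i^{-1}\partial_i^L(x)
\end{equation}
holds for all $x\in L$. We complete $D$ by allowing infinite sums of weight vectors whose weights lie in finitely many translates of $\N^n$.

Let $L_J=\bigoplus_{\nu\in\N J}L_\nu$. By Proposition \ref{prop:rank-one} the functional $X$ is well defined on $U^+_\nu$ for $\nu\in\N J$. Let $\fX$ be the sum of these restrictions, regarded as an element of the completion of $L_J$. It has constant term $1$ and is therefore invertible.

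\begin{lem}\label{lem:intertwiner}
One has $\fX\,\iota\sigma^{-1}(b)\,\fX^{-1}=\iota(b)$ for all $b\in B_J$. Moreover, $\fX$ commutes with $F_j$ for all $j\notin J$.
\end{lem}
\begin{proof}
The weights of $\fX$ are fixed by $\tau$, so $\fX$ commutes with $H_\theta$. For $i\in J$, formulas \eqref{eq:X} and \eqref{eq:Xright} say that $\partial^L_i\fX=\gamma_iE_{\tau(i)}\fX$ and $\partial^R_i\fX=\gamma_{\tau(i)}\fX E_{\tau(i)}$. By \eqref{eq:comm} this gives
\[
 \fX\,(F_i+c_{\tau(i)}K_iE_{\tau(i)})=(F_i+c_iE_{\tau(i)}K_i^{-1})\,\fX.
\]
For $j\notin J$ both skew derivatives of $\fX$ vanish.
\end{proof}

\subsection{Adjoint modules}
Let $\ad(x)(u)=S(x_{(1)})ux_{(2)}$ be the right adjoint action. It satisfies
\begin{equation}\label{eq:ad}
 ux=x_{(1)}\ad(x_{(2)})(u),\qquad \ad(E_i)(u)=K_i^{-1}[u,E_i].
\end{equation}
Let $A=U^+H$, and let $A_J$ be the Hopf subalgebra generated by $H$ and the $E_i$ with $i\in J$. Let $M$ be the algebra of left coinvariants for the projection $A\to A_J$. It is stable under $\ad(A_J)$ and satisfies $\Delta(M)\subset M\ot A$ and $M_\mu\subset U^+_\mu K_\mu^{-1}$. By the Hopf module theorem, multiplication $A_J\ot M\to A$ is bijective.

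For $j\notin J$ let $M(j)$ be the sum of the weight spaces $M_\mu$ with $\mu\in\alpha_j+\N J$. By \eqref{eq:hilbert} its weights are the roots in $\alpha_j+\N J$, each with multiplicity one. Let $n_j$ span the weight space of the highest weight $\beta_j$.

\begin{lem}\label{lem:adjoint}
For all $j\notin J$ the following hold:
\begin{enumerate}
\item[(i)] $n_j\in B_J\,E_jK_j^{-1}B_J$.
\item[(ii)] Every element of $U^+_{\beta_j}K_{\beta_j}^{-1}$ which commutes with all $E_i$, $i\in J$, is a multiple of $n_j$.
\item[(iii)] The element $\iota(n_j)$ commutes with $L_J$.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{eq:ad} the subspace $\ad(A_J)(E_jK_j^{-1})$ of $M(j)$ generates the free left $A_J$-module $A_JE_jA_J\cong A_J\ot M(j)$. So it equals $M(j)$. As $\ad(F_i)(E_jK_j^{-1})=0$ for $i\in J$, the space $M(j)$ is also stable under these $\ad(F_i)$.

(i) For a weight vector $m\in M(j)$ and $i\in J$, formulas \eqref{eq:DB} and \eqref{eq:ad} give
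\[
 mB_i=B_i\ad(K_i^{-1})(m)+\ad(F_i)(m)+c_iK_{\tau(i)}K_i^{-1}\ad(E_{\tau(i)}K_i^{-1})(m).
\]
Since $c_i\ne0$, induction on the weight shows that $M(j)\subset B_JE_jK_j^{-1}B_J$.

(ii) We first recall why $M(j)$ is a simple graded module under $\ad(E_i),\ad(F_i)$ for $i\in J$, compare \cite{Ro98}. It maps onto the corresponding module for the Nichols algebra, which has the same dimension. So for this purpose we may assume that $U^+$ is the Nichols algebra. Suppose that $m=eK_\mu^{-1}\in M(j)$ has weight $\mu\ne\alpha_j$ and is killed by all $\ad(F_i)$, $i\in J$. Then $[e,F_i]=0$, and hence $\partial^R_i(e)=0$ for $i\in J$. Since $\Delta(m)\in1\ot m+M(j)\ot A_J$, all other $\partial^R_i(e)$ vanish too. Thus $e=0$. Every nonzero graded submodule therefore contains the generator $E_jK_j^{-1}$.

By simplicity, a weight vector of $M(j)$ which is killed by all $\ad(E_i)$, $i\in J$, is a multiple of $n_j$. Now let $u$ be as in (ii). Write $u=\sum_\mu a_\mu m_\mu$, where $\{m_\mu\}$ is a weight basis of $M(j)$ and $a_\mu\in U^+_{\beta_j-\mu}K_{\beta_j-\mu}^{-1}$. After subtracting a multiple of $n_j$ we may assume that $a_{\beta_j}=0$. If $u\ne0$, choose $\mu$ with $a_\mu\ne0$ and $|\mu|$ maximal, and choose $i\in J$ with $\ad(E_i)(m_\mu)\ne0$. The component of $\ad(E_i)(u)$ in $A_JM_{\mu+\alpha_i}$ is then $\ad(K_i)(a_\mu)\,\ad(E_i)(m_\mu)\ne0$. This contradicts $[u,E_i]=0$.

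(iii) Let $M'$ be the algebra of left coinvariants of $L\rtimes H\to L_J\rtimes H$. It contains $\iota(n_j)$. It has the same Hilbert series as $M$, because $L$ has the same Hilbert series as $U^+$. Hence $M'_{\beta_j+\nu}=0$ for all nonzero $\nu\in\N J$, and so $\ad(x)(\iota n_j)=\vep(x)\iota(n_j)$ for $x\in L_J$. As $\Delta(L_J)\subset L_JH\ot L_J$, the claim follows from \eqref{eq:ad}.
\end{proof}

\subsection{Crossing a wall}\label{sec:wall}
Let $T:U_{C'}\to U$ be the composite of the maps $T^-$ along a minimal gallery. Set $E'_\beta=T(E_\beta)$ and $F'_\beta=T(F_\beta)$ for $\beta\in\Pi_{C'}$. For $i\in J$ the hyperplane $\alpha_i^\perp$ is crossed in the first or in the last step of the gallery. Applying (F1) to this step and (F2) to the remaining steps gives
\begin{equation}\label{eq:TJ}
 E'_{-\alpha_i}\in k^\times F_iK_i^{-1},\qquad F'_{-\alpha_i}\in k^\times E_iK_i\qquad\text{for }i\in J.
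\end{equation}

\begin{lem}\label{lem:sigma}
There are $a_\beta\in k^\times$, for $\beta\in\Pi_{C'}$, such that
\[
 \sigma(F'_\beta)=a_\beta E'_{\tau\beta}K_\beta^{-1},\qquad a_\beta/a_{\tau\beta}=\bc^\beta/\bc^{\tau\beta}.
\]
Moreover, $\sigma(F'_{\beta_j})\in n_{\tau(j)}H_\theta$ for $j\notin J$.
\end{lem}
\begin{proof}
For $\beta=-\alpha_i$ the first formula follows from \eqref{eq:TJ}. Let $\beta=\beta_j$ and $i\in J$. By (F2) we have $E'_\beta\in U^+$ and $F'_\beta\in U^-$. By \eqref{eq:TJ} the element $E'_\beta$ commutes with $E_iK_i$. Equivalently, $E'_\beta K_\beta^{-1}$ commutes with $E_i$. So $E'_\beta K_\beta^{-1}\in k^\times n_j$ by Lemma \ref{lem:adjoint}(ii).

Similarly $F'_\beta$ commutes with $F_iK_i^{-1}$. Write $\sigma(F'_\beta)=eK_\beta^{-1}$ with $e\in U^+_{\tau\beta}$. Then $eK_\beta^{-1}$ commutes with $E_{\tau(i)}K_i^{-1}K_{\tau(i)}$, which means that
\[eE_{\tau(i)}=\chi(\tau\beta,\alpha_{\tau(i)})E_{\tau(i)}e.\]
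Thus $eK_{\tau\beta}^{-1}$ commutes with $E_{\tau(i)}$ for all $i\in J$, and so it lies in $k^\times n_{\tau(j)}$. This proves the first formula and the last statement.

Apply $\sigma$ to the first formula for $\tau\beta$. By \eqref{eq:sigma2} we get $\sigma(E'_\beta)=a_{\tau\beta}^{-1}\bc^{\tau\beta-\beta}K_\beta F'_{\tau\beta}$. Hence
\[
 \sigma\big([E'_\beta,F'_\beta]\big)=a_\beta a_{\tau\beta}^{-1}\bc^{\tau\beta-\beta}\,(K_{\tau\beta}^{-1}-K_{\tau\beta}).
\]
The left hand side equals $\sigma(K_\beta-K_\beta^{-1})$, so the scalar is $1$.
\end{proof}

\begin{prop}\label{prop:wall}
Let $C'$ be the $J$-neighbour of a $\tau$-stable chamber $C$, and assume that $(\bc_R)$ holds for the restricted root of their common wall. Then for each $\lambda\in\Omega_{C'}$ there is $\nu\in\Omega_C$ with $\lambda-\nu\in\N\Pi_C$.
\end{prop}
\begin{proof}
Rescaling $E'_\beta$ by $u_\beta^{-1}$ and $F'_\beta$ by $u_\beta\in k^\times$ multiplies $a_\beta$ by $u_\beta u_{\tau\beta}$. By Lemma \ref{lem:sigma} we may therefore assume that $a_\beta=\bc^\beta$ for all $\beta\in\Pi_{C'}$. Then $B'=T(B_{C'})$ is generated by $H_\theta$ and the elements $B'_\beta=F'_\beta+\sigma(F'_\beta)$. We claim that
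\begin{equation}\label{eq:conj}
 \fX\,\iota(B')\,\fX^{-1}\subset\iota(B_\bc).
\end{equation}
The element $\fX$ commutes with $H_\theta$. For $i\in J$ the generator $B'_{-\alpha_i}$ is a multiple of
\[
 K_iE_i+\sigma(K_iE_i)=c_i^{-1}K_iK_{\tau(i)}^{-1}\,\sigma^{-1}(B_{\tau(i)}),
\]
so Lemma \ref{lem:intertwiner} applies to it.

Now let $\beta=\beta_j$. By Lemmas \ref{lem:sigma} and \ref{lem:adjoint}(i) we can write $\sigma(F'_\beta)=\sum_sb_s\sigma(F_j)\tilde b_s$ with $b_s,\tilde b_s\in B_J$. Applying $\sigma^{-1}$ and Lemma \ref{lem:intertwiner} gives
\[
 \fX\,F'_\beta\,\fX^{-1}=\iota\Big(\sum_sb_sF_j\tilde b_s\Big).
\]
On the other hand, $\iota\sigma(F'_\beta)$ commutes with $\fX$ by Lemma \ref{lem:adjoint}(iii). Hence $\fX\iota(B'_\beta)\fX^{-1}=\iota(\sum_sb_sB_j\tilde b_s)$. This proves \eqref{eq:conj}.

If $\lambda\in\Omega_{C'}$, then $K_{-\lambda}\in B'$. By \eqref{eq:conj} there is $b\in B_\bc$ with $\iota(b)=\fX K_{-\lambda}\fX^{-1}$. The map $\iota$ respects the triangular decompositions and is the identity on $HU^-$. Therefore $b-K_{-\lambda}\in U^+_+HU^-$, and Lemma \ref{lem:grouplike} completes the proof.
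\end{proof}

\subsection{Sufficiency of the conditions $(\bc_R)$}
We begin with nonzero parameters.

\begin{prop}\label{prop:nonzero}
Let $U^+$ be basic and let $\bc\in(k^\times)^n$ satisfy all conditions $(\bc_R)$. Then $X_\bc(\cI)=0$.
\end{prop}
\begin{proof}
Consider the line \eqref{eq:line}. Let $S_j\subset\R$ be the closed interval on which $\xi_t$ lies in the closure of $C_j$. By Lemma \ref{lem:criterion} it suffices to show that $\Omega_{C_0}$ is empty. Suppose that it is not. Proposition \ref{prop:wall} applies in both directions across each wall, so all $\Omega_{C_j}$ are nonempty. Set
\[
 f_j(t)=\inf\{\xi_t(\lambda)\mid\lambda\in\Omega_{C_j}\}.
\]
As $\Omega_{C_j}\subset\N\Pi_{C_j}+\Z^n_\theta$, the function $f_j$ is finite and nonnegative on $S_j$. By Proposition \ref{prop:wall} we have $f_j\le f_{j\pm1}$ on $S_j$.

Hence there is a well defined function $f:\R\to[0,\infty)$ which equals $f_j$ on $S_j$. On $S_{j-1}\cup S_j$ it equals $\min(f_{j-1},f_j)$, which is an infimum of affine functions. Thus $f$ is locally concave, and hence concave. A nonnegative concave function on $\R$ is constant. However, for $t\in S_0$ we have $f(t)\ge\min_i\xi_t(\alpha_i)$, and this tends to infinity as $t\to-\infty$.
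\end{proof}

The automorphism $\sigma$ does not exist if some $c_i$ vanishes. We reach such parameters by specialization.

\begin{prop}\label{prop:zero}
Proposition \ref{prop:nonzero} holds for all $\bc\in k^n$.
\end{prop}
\begin{proof}
Let $I'$ be the set of all $i$ with $(c_i,c_{\tau(i)})\ne(0,0)$. By \eqref{eq:X} the functional $X$ vanishes in all degrees outside $\N I'$. Consider the chambers reached from $C_0$ by crossing hyperplanes of roots in $\Z I'$. The subalgebras of their doubles attached to the simple roots in $\Z I'$ are again doubles of pre-Nichols algebras. They satisfy the Serre relations, are $\tau$-stable if the chamber is, and satisfy (F1)--(F4) for $\Phi\cap\Z I'$ with the restricted function $h$. No other property of basic algebras was used in the proof of Proposition \ref{prop:nonzero}. So we may assume that $I'=I$.

For $u\in k$ let $\bc(u)$ be obtained from $\bc$ by replacing each zero entry by $u$. We claim that $\bc(u)$ satisfies all conditions $(\bc_R)$ if $u\ne0$. Granting this, for $p\in\cI$ the polynomial $X_{\bc(u)}(p)$ in $u$ vanishes on $k^\times$. So it vanishes at $u=0$, as required.

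To prove the claim, let $I_1=\{i\mid c_ic_{\tau(i)}\ne0\}$. Let $\mathcal C$ be the set of $\tau$-stable chambers reached from $C_0$ by passing repeatedly to $J$-neighbours with $J\subset\Z I_1$. For $C\in\mathcal C$ every element of $\Pi_C$ lies in $\Z I_1$, or in $\alpha_i+\N I_1$ for some $i\notin I_1$.

Let $J=\{\beta,\tau\beta\}\subset\Pi_C$. If $J\subset\Z I_1$, then the condition for this wall is the same for $\bc(u)$ as for $\bc$. Otherwise exactly one of $\bc^\beta$, $\bc^{\tau\beta}$ is zero. Since $\bc$ satisfies $(\bc_R)$, the wall must then have type (R3) with $h(\delta)=\infty$, so it imposes no condition. Thus $\bc(u)$ satisfies the conditions for all walls of all chambers in $\mathcal C$.

For a wall of the second kind consider the reflection $s_\delta$ from (F4). It commutes with $\tau$, because $s_\delta\tau s_\delta\tau$ is unipotent and permutes the finite spanning set $\Phi$. Hence $s_\delta$ maps $C$ to its $J$-neighbour. Let $W$ be the group generated by all these reflections. Then $W\mathcal C$ is closed under taking neighbours, so it contains every $\tau$-stable chamber.

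Finally, by (F4) and $\tau\delta=\delta$, the reflection $s_\delta$ preserves $h$ and the functions
\[
 \mu\mapsto\chi(\mu,\mu),\qquad\mu\mapsto\chi(\mu,\tau\mu),\qquad\mu\mapsto\bc(u)^{\mu-\tau\mu}.
\]
For nonzero parameters the condition for a wall depends only on its type and on these data. Hence $\bc(u)$ satisfies the conditions for all walls.
\end{proof}

\begin{thm}\label{thm:main}
Let $U^+$ be a pre-Nichols algebra of finite root type with $\tau$-stable defining ideal, and let $\bc\in k^n$. The pair $(U,B_\bc)$ admits an Iwasawa decomposition if and only if $(\bc_R)$ holds for every restricted root $R$.
\end{thm}
\begin{proof}
Necessity is Corollary \ref{cor:necessary}. For basic $U^+$, sufficiency follows from Proposition \ref{prop:zero} and Lemma \ref{lem:criterion}.

Let $U^+=\widetilde U^+/\cJ$ be a quotient of the distinguished pre-Nichols algebra. Each height in $\widetilde U^+$ is infinite or equals the height in $U^+$. So the conditions for $U^+$ imply those for $\widetilde U^+$, and $X$ descends to $\widetilde U^+$. Proposition \ref{prop:restriction}(ii), applied to $\widetilde U^+$, identifies $X\circ\pi_R$ with a rank one functional. By Proposition \ref{prop:restriction}(i) for $U^+$ and Proposition \ref{prop:rank-one}, this functional vanishes on the kernel of $\cT_J\to U^+$. Hence $X$ vanishes on every power $e_\alpha^{N_\alpha}$ which lies in $\cJ$. Lemmas \ref{lem:quotient} and \ref{lem:criterion} complete the proof.
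\end{proof}

\begin{rema}
The theorem lists exactly the parameters for which \cite[Theorem D]{KY} identifies $B_\bc$ with a star product on $H_\theta\ltimes U^-$. By Lemma \ref{lem:criterion}, the parameters obtained for the Nichols algebra are also exactly those which give an Iwasawa decomposition for all $\tau$-stable pre-Nichols algebras of $\chi$ at once.
\end{rema}

\section{Examples}
We apply Theorem \ref{thm:main} to three classes of examples, and then show that its finiteness assumption cannot be dropped.

\subsection{Split pairs}
If $\tau=\id$, then every restricted root has type (R1).

\begin{cor}\label{cor:split}
Let $U^+$ be of finite root type and let $\tau=\id$. The pair $(U,B_\bc)$ admits an Iwasawa decomposition if and only if no positive root supported on $\{i\mid c_i\ne0\}$ has finite even height. If $U^+$ is finite dimensional, this means that the subalgebra generated by $\{E_i\mid c_i\ne0\}$ has odd dimension.
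\end{cor}
\begin{proof}
The roots in question are those with $\bc^\beta\ne0$. By \eqref{eq:hilbert} the dimension of the subalgebra is the product of their heights.
\end{proof}

\subsection{Small quantum groups}
Corollary \ref{cor:split} covers all small quantum groups for $\tau=\id$. The next result treats the nontrivial involutions of connected Dynkin diagrams. For type $A_2$ it recovers \cite[Proposition 3.2(ii)]{KY}.

\begin{cor}
Let $(a_{ij})$ be an indecomposable Cartan matrix of type $ADE$, and let $q_{ij}=\zeta^{a_{ij}}$, where $\zeta^2$ has finite order $N>1$. Let $U^+$ be the Nichols algebra and let $\tau\ne\id$. The Iwasawa decomposition exists precisely in the following cases.
\begin{enumerate}
\item[(i)] In type $A_{2m}$, one has $c_i=c_{\tau(i)}$ for $i\ne m,m+1$, and
\[c_m^N+(-\zeta^{-1}c_{m+1})^N=0.\]
\item[(ii)] In all other types, one has $c_i=c_{\tau(i)}$ for all $i$. If $N$ is even, then in addition $c_i=0$ whenever $\tau(i)=i$.
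\end{enumerate}
\end{cor}
\begin{proof}
The root system is the classical one and all heights equal $N$. The listed conditions are those attached to the simple roots, so they are necessary.

In type $A_{2m}$ the restricted roots of type (R3) have $\beta=\alpha_a+\dots+\alpha_m$. Their equations are multiples of the equation for $a=m$. All other restricted roots have type (R2) with $r=1$, and $\alpha_m$, $\alpha_{m+1}$ have equal coefficients in $\beta$. So $\bc^\beta=\bc^{\tau\beta}$.

In the other types only (R1), and (R2) with $r=1$, occur. The support of a $\tau$-fixed root is a $\tau$-stable subtree in which no edge is reversed. So it contains a fixed vertex.
\end{proof}

\subsection{Type $\mathfrak{ufo}(8)$}
Let $n=2$, $q_{12}=r$ and $q_{11}=q_{22}=-r^4$, where $r$ is a primitive $24$th root of unity. For $\tau=\id$ both simple roots have height $3$, but $2\alpha_1+\alpha_2$ has height $2$. For both basic algebras the Iwasawa decomposition therefore exists if and only if $c_1c_2=0$. In particular, the simple roots alone do not suffice in Theorem \ref{thm:main}.

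For $\tau\ne\id$ there is a single restricted root, of type (R5). The Nichols algebra allows only $\bc=0$. The distinguished pre-Nichols algebra allows precisely $c_1=r^{\pm3}c_2$.

\begin{rema}
The last condition differs from the one stated in Proposition 3.6 of the January 2019 version of \cite{KY}. It agrees with the relation for $B_\bc$ obtained there in Example 5.12. Indeed, applying the counit to that relation gives
\[
 r^{-1}(r^4+r^2+1)(c_1^2+c_2^2)=2(r^2+1)c_1c_2,
\]
which is equivalent to $c_1=r^{\pm3}c_2$.
\end{rema}

\subsection{An infinite root system}
For nonzero parameters, every solvable equation in Theorem \ref{thm:main} requires a Laurent monomial in the $c_i$ to lie in a finite set of roots of unity. Neither this feature nor Corollary \ref{cor:split} extends to arbitrary Nichols algebras of diagonal type.

\begin{prop}\label{prop:infinite}
Let $s^2=-1$, and let $U^+$ be the Nichols algebra with $q_{11}=q_{22}=s/4$ and $q_{12}=2$. Then $\chi(\beta,\beta)$ has infinite order for all $\beta\ne0$, and the following hold:
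\begin{enumerate}
\item[(i)] For $\tau=\id$ the Iwasawa decomposition exists if and only if $c_1c_2=0$.
\item[(ii)] For $\tau\ne\id$ it exists if and only if $c_1^2+c_2^2=\frac12(5-3s)\,c_1c_2$. For a nonzero solution, $c_1/c_2$ is not a root of unity.
\end{enumerate}
\end{prop}
\begin{proof}
For $\beta=a\alpha_1+b\alpha_2$ we have $\chi(\beta,\beta)=s^{a^2+b^2}4^{-(a^2-ab+b^2)}$. This proves the first claim.

With $q=s/4$ and $r=2$ we have $qr^2=s$. We show that the element $p$ from \eqref{eq:p} generates $\cI$. Set $e=a(a-1)+b(b-1)$. In any pre-Nichols algebra the square of the antipode acts in degree $\beta$ by $q^er^{2ab}=s^e4^{ab-e}$. So a nonzero primitive element of degree $\beta$ can exist only if $e=ab$ and $4$ divides $e$. The first equation reads
\[(a-b)^2+(a-1)^2+(b-1)^2=2.\]
For $a+b\ge2$ the two conditions leave only $a=b=2$. Hence $\cI$ has no elements of total degree less than four, and its part of degree $(2,2)$ is spanned by $p$, which is primitive. An element of minimal degree in $\cI/(p)$ would be primitive in $\cT/(p)$. Thus $\cI=(p)$.

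For $\tau=\id$ the values of $X$ on $[1122]$, $[1212]$, $[1221]$ are $\gamma_1\gamma_2$, $r\gamma_1\gamma_2$, $r^2\gamma_1\gamma_2$. This gives $X(p)=2(r^2-1)\gamma_1\gamma_2$, and (i) follows from Lemma \ref{lem:criterion}. For $\tau\neq\id$ we use \eqref{eq:Xp} with $\kappa=(5-3s)/2$. As $\kappa$ is not an algebraic integer, it is not a sum of two roots of unity.
\end{proof}

\end{document}
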